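# Thermodynamic Limit and Critical Scaling of Higher-Order Spectral Responses in Finite Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third-order ratio of eigen-microstate weights has extrema that have so far been located only by simulation. We determine the ratio analytically for independent equilibrium samples whose number is proportional to the number $N$ of sites. For the Ising model on an $L\times L$ torus, we prove that removing any fixed number $k\ge1$ of leading modes gives a response of order $L^{3/4}(1+L|T-T_c|)^{5/4}$. Its minimum therefore locates $T_c$ to within $O(1/L)$. Away from $T_c$, the response per site converges to an explicit functional of the pair correlation that is independent of sample size and truncation depth. This limit has a maximum on each side of $T_c$. On random regular networks the disordered-side limit is elementary and has no maximum. The critical scaling law extends to the three- and four-state Potts models.

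## I. Introduction

In the eigen-microstate description, ordering appears as condensation of weight into one mode of the sample covariance matrix [1]. Motivated by third-order pseudo-transitions [2], Liu *et al.* [3] studied the remaining weights through the central-moment ratio $R_3=K_3/K_2^3$ and its version $\tilde R_3^{(k)}$ with $k$ leading modes removed.

For the square-lattice Ising model with $L\le128$, they reported three features:

- an ordered-side maximum whose position varies with size and truncation depth;
- a minimum of $\tilde R_3^{(1)}$ at $T=2.300$, which they did not regard as a transition criterion;
- high-temperature maxima that depend on the sampler.

They left finite-size convergence and truncation robustness open.

Later studies of the subleading spectrum are mainly numerical [4,5]. The population spectrum of a periodic system is known to be its structure factor [6], and Gaussian surrogates with the same structure factor reproduce sampled spectra well [4]. Scaling arguments describe the leading critical eigenvalues [1,7], and condensation has been treated rigorously for the Ising chain [8]. Marchenko–Pastur theory for dependent coordinates [9] describes the limiting bulk of a sample spectrum. It does not control moments near $T_c$, where diverging eigenvalues dominate them.

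Here we settle both open questions for the Ising benchmark under independent sampling. We reduce the response to the pair correlation with an explicit error bound and then apply near-critical random-cluster estimates [10]. The reduction uses the known fact that cycles of a Gram matrix estimate population spectral moments [11].

## II. Eigen-Microstate Framework and Reduction to Pair Correlations

### A. Full and projected responses

Let $s$ be a random vector in $[-1,1]^N$. Potts labels are mapped affinely onto this interval, which does not change the weights. The columns of the $N\times M$ matrix $X$ are independent copies of $s$. Throughout,
$$N/\gamma\le M\le\gamma N$$
for a fixed $\gamma\ge1$, and $N$ is large.

Let $P=I-\mathbf 1\mathbf 1^T/M$. The weights of Ref. [3] are proportional to the eigenvalues $\lambda_1\ge\dots\ge\lambda_M$ of $W=PX^TXP/N$. Write $\bar\lambda$ for the mean of $\lambda_{k+1},\dots,\lambda_M$, and set $Z_n=\sum_{\alpha>k}(\lambda_\alpha-\bar\lambda)^n$. Then
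$$\tilde K_n^{(k)}=\frac{Z_n}{[(M-k)\bar\lambda]^n},\qquad \tilde R_3^{(k)}=[(M-k)\bar\lambda]^3\,\frac{Z_3}{Z_2^3},\tag{1}$$
and $R_3=\tilde R_3^{(0)}$.

Positive constants $c,C$ may change from line to line. We write $f\asymp g$ when $cg\le f\le Cg$.

### B. Reduction theorem

Let $\mu=N^{-1}\sum_i s_i$. We use either of two choices:

- $y=s-\mu\mathbf 1$, with $k\ge1$;
- $y=s$, with $k\ge0$.

In both cases $|y|^2\le N$. Define
$$\Sigma=\mathbb E\,yy^T,\quad \kappa=\max(1,\|\Sigma\|),\quad b_n=\frac{\operatorname{tr}\Sigma^n}{N},\quad \Delta=\frac{|y|^2}{N}-b_1,\quad \delta=\mathbb E|\Delta|.$$

**Theorem 1.** Assume $b_1\ge b_0>0$.

**(a)** For $0<\varepsilon<1$, put
$$\eta=\varepsilon+\frac{\delta\kappa}{b_3}+\frac{(k+1)(\kappa+\ln N)^3}{Nb_3}.$$
If $\eta\le c$, then with probability at least $1-C\kappa^2/(Nb_3\varepsilon^2)$,
$$\tilde R_3^{(k)}=N\,\frac{b_1^3b_3}{b_2^3}\,[1+O(\eta)].\tag{2}$$
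The constants depend only on $b_0$ and $\gamma$.

**(b)** Fix $k$ and $A$. Suppose that $\Sigma$ has at least $k+2$ eigenvalues above $\kappa/A$, that $Nb_2\le A\kappa^2$, and that $\kappa=o(N)$. Then $\tilde R_3^{(k)}\asymp(N/\kappa)^3$ with probability $1-O(1/\kappa)$.

The proof is in Appendix A. No mixing assumption is needed. The sample size drops out of the leading term of Eq. (2) because centering at the uniform level cancels the Marchenko–Pastur contributions to both moments.

### C. Pair correlations on the torus

Consider the $q$-state model, $q\in\{2,3,4\}$, on the torus with $N=L^2$. We take $J=k_B=1$, and $q=2$ denotes the Ising model. Temperatures range over a compact interval $\mathcal J\subset(0,\infty)$ with $T_c$ in its interior.

In the random-cluster representation [12], $\langle s_0s_x\rangle=\langle s_0^2\rangle G_L(x)$, where $G_L(x)$ is the probability that $0$ and $x$ are connected. Let $S_L(p)$ be the Fourier transform of $G_L$. For $y=s-\mu\mathbf1$, the nonzero eigenvalues of $\Sigma$ are $\langle s_0^2\rangle S_L(p)$ with $p\ne0$.

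We use the following notation.

- $\Lambda_r=[-r,r]^2$, and $|x|,|p|$ are supremum norms.
- $m_r$ is the probability that $0$ is connected to $\partial\Lambda_r$ under the wired measure on $\Lambda_r$. Its decreasing limit $m$ is the spontaneous magnetization.
- $\pi_1(r)$ is the probability of the same connection in the critical infinite-volume measure, and $\sigma(r)=r^2\pi_1(r)^2$.
- $\xi$ is the correlation length, replaced by $1$ if it is smaller, and $\ell=\min(L,\xi)$.

**Lemma 1.** Uniformly in $T\in\mathcal J$,
$$m_r-m\le C\pi_1(r)e^{-cr/\xi},\qquad |G_L(x)-m^2|\le C\pi_1(|x|)^2e^{-c|x|/\xi},\tag{3}$$
$$c\,\sigma\big(\min(\ell,2\pi/|p|)\big)\le S_L(p)\le C\sigma(\ell)\qquad(p\ne0).\tag{4}$$
For $y=s-\mu\mathbf 1$,
$$b_1\asymp1,\qquad\kappa\asymp\sigma(\ell),\qquad b_n\asymp\sigma(\ell)^n/\ell^2\quad(n=2,3).\tag{5}$$

Appendix B derives these bounds from published crossing estimates.

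## III. Results

### A. Benchmark: the square-lattice Ising model

Here $\pi_1(r)\asymp r^{-1/8}$ [13], $\xi\asymp|T-T_c|^{-1}$, and $m=[1-\sinh^{-4}(2/T)]^{1/8}$ below $T_c$ [14]. Equation (5) becomes
$$\kappa\asymp\ell^{7/4},\qquad b_2\asymp\ell^{3/2},\qquad b_3\asymp\ell^{13/4}.\tag{6}$$

Let $G$ be the infinite-volume pair correlation. For $T\ne T_c$, define
$$\rho(x)=\frac{G(x)-m^2}{1-m^2},\qquad 
\Phi(T)=\frac{\sum_{x,x'}\rho(x)\rho(x')\rho(x-x')}{\big[\sum_x\rho(x)^2\big]^3}.\tag{7}$$

**Theorem 2.** Fix $k\ge1$. At each $T\in\mathcal J$, statements (a) and (b) hold with probability at least $1-CL^{-3/2}$.

**(a)** With constants independent of $T$ and $L$,
$$\boxed{\ \tilde R_3^{(k)}\asymp L^{3/4}\big(1+L|T-T_c|\big)^{5/4}.\ }\tag{8}$$

**(b)** For $T\neq T_c$, $\tilde R_3^{(k)}/N=\Phi(T)+o(1)$, where $\Phi$ is continuous and the error is uniform on compact sets excluding $T_c$. This remains true for $1\le k=o(N/\ln^3N)$, and for $k=0$ when $T>T_c$.

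**(c)** For fixed $T<T_c$, the full response $R_3$ converges in probability to $m^{-6}$.

*Proof.* Take $y=s-\mu\mathbf1$, so that $\Delta=\langle\mu^2\rangle-\mu^2$. We first show that $\delta\to0$.

Equation (3) gives $\langle\mu^2\rangle=m^2+O(L^{-1/4})$. Consider four sites at mutual distances greater than $2r$. A cluster configuration contributes to their spin correlation only if each site is connected to the boundary of its own $r$-box. The correlation is therefore at most $m_r^4$, and
$$\langle\mu^4\rangle\le m_r^4+Cr^2/N.$$
Taking $r=\sqrt L$ and using Eq. (3) gives $\delta^2\le CL^{-1/16}$ uniformly on $\mathcal J$.

*(a)* Choose $\varepsilon=L^{-1/8}$. By Eq. (6),
$$\eta\le o(1)+C(k+1)\frac{\ell^2+\ln^3N}{N},\qquad \frac{\kappa^2}{Nb_3\varepsilon^2}\le CL^{-3/2}.\tag{9}$$
If $\ell\le c_1L$ with $c_1$ small, Theorem 1(a) gives $\tilde R_3^{(k)}\asymp N\ell^{-5/4}$.

If $\ell>c_1L$, Eq. (4) shows that the $k+2$ smallest nonzero momenta carry eigenvalues of order $\kappa\asymp L^{7/4}$. Also $Nb_2\asymp\kappa^2$. Theorem 1(b) then gives $\tilde R_3^{(k)}\asymp L^{3/4}$.

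Since $L/\ell\asymp1+L|T-T_c|$, both cases are Eq. (8).

*(b)* By Griffiths' inequalities, $G_L(x)$ lies between the free and plus correlations in $\Lambda_{L/3}$. These are continuous in $T$ and converge monotonically, from opposite sides, to the same limit $G(x)$ [15]. Hence $G(x)$ is continuous, and the convergence is uniform on $\mathcal J$ by Dini's theorem.

Put $g_L=G_L-m^2$. On a compact set excluding $T_c$, Eq. (3) bounds $|g_L|$ by a fixed decaying exponential. Its Fourier transform equals $S_L(p)$ for $p\ne0$ and is bounded at $p=0$. Thus
$$b_n=g_L^{*n}(0)+O(1/N),$$
where $*n$ denotes the $n$-fold convolution on the torus. Dominated convergence shows that $b_1^3b_3/b_2^3\to\Phi$ uniformly and that $\Phi$ is continuous. Equation (9) gives $\eta\to0$, so Theorem 1(a) applies.

For $k=0$ and $T>T_c$, use $y=s$ instead. Then $\delta=0$, $\kappa$ is bounded, and the $b_n$ have the same limits.

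*(c)* Let $\bar s$ be the sample mean. Spin-flip symmetry gives $\mathbb E|\bar s|^2/N=1/M$, so $\operatorname{tr}W/M=1-|\bar s|^2/N\to1$. Appendix A with $k=1$ gives $\bar\lambda\to1-m^2$ and $\lambda_2=O(\ln N)$. The leading weight therefore tends to $m^2$, and all others are $O(\ln N/N)$. Hence $K_n\to m^{2n}$ for $n=2,3$. ∎

**Theorem 3.** The limiting response satisfies
$$\Phi(T)=1+36\,e^{-16/T}+O(e^{-20/T})\qquad(T\to0),$$
$$\Phi(T)=1+12\,T^{-4}+O(T^{-6})\qquad(T\to\infty),$$
$$\Phi(T)\asymp|T-T_c|^{5/4}\qquad(T\to T_c).$$
It therefore attains a maximum greater than $1$ on each of $(0,T_c)$ and $(T_c,\infty)$. The sets $\mathcal T_-$ and $\mathcal T_+$ of maximizers are compact subsets of these open intervals.

*Proof.* The critical law follows by letting $L\to\infty$ in Eq. (6). The two expansions are derived in Appendix C. On either interval, $\Phi$ is continuous, has endpoint limits $0$ and $1$, and exceeds $1$ somewhere. ∎

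**Corollary.** Fix $k\ge1$ and let $\mathcal J$ contain $\mathcal T_\pm$. Measure $\tilde R_3^{(k)}$ on a grid of spacing $1/L$ in $\mathcal J$. With probability $1-O(L^{-1/2})$:

1. Every global minimizer satisfies $|T_{\min}-T_c|\le C/L$, and the minimum value is of order $L^{3/4}$.
2. The maximizers below and above $T_c$ lie within $o(1)$ of $\mathcal T_-$ and $\mathcal T_+$, respectively.

*Proof.* Apply Theorem 2 with a union bound over the $O(L)$ grid points. At the point nearest $T_c$ the response is at most $CL^{3/4}$. The lower bound in Eq. (8) then bounds $L|T_{\min}-T_c|$.

Equation (8) also keeps $\tilde R_3^{(k)}/N$ below $1$ in a fixed neighborhood of $T_c$. Outside that neighborhood it converges uniformly to $\Phi$, whose maxima exceed $1$. ∎

For comparison, the minimum reported in Ref. [3] at $L=128$ has $L(T-T_c)\approx3.9$.

### B. Extension to other models and topologies

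#### 1. Ising model on random regular networks

For degree $z\ge3$, the disordered phase is $t=\tanh(1/T)<1/(z-1)$.

**Theorem 4.** At each such temperature and for each fixed $k\ge0$,
$$\frac{\tilde R_3^{(k)}}N\longrightarrow1-3zh^2+2zh^3,\qquad h=\frac{t^2}{1+t^2},\tag{10}$$
in probability. The limit increases strictly with $T$.

*Proof.* Condition on the graph and take $y=s$. Then $b_1=1$ and $\delta=0$. Griffiths' inequality and Fisher's bound [16] give
$$t^{\operatorname{dist}(i,j)}\le\Sigma_{ij}\le\sum_{\omega:i\to j}t^{|\omega|},$$
where $\omega$ runs over self-avoiding walks. The row sums of $\Sigma$, and hence $\kappa$, are bounded.

Let $\Sigma^{(r)}_{ij}=t^{\operatorname{dist}(i,j)}$ for distances at most $r$, and let it vanish otherwise. The entries of $\Sigma-\Sigma^{(r)}$ are nonnegative. Their row sum is at most $C[(z-1)t]^r$ at every vertex whose $r$-neighborhood is a tree. With probability tending to one, all but $o(N)$ vertices have this property. It follows that
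$$0\le N^{-1}\operatorname{tr}\big[\Sigma^n-(\Sigma^{(r)})^n\big]\le C[(z-1)t]^r+o(1)\qquad(n=2,3).$$
Letting $N\to\infty$ and then $r\to\infty$ shows that $b_2$ and $b_3$ converge to their values on the $z$-regular tree.

On the tree, give a path of length $j$ the weight $t^{2j}$. Paths leaving a vertex through a specified edge have total weight $f=t^2/[1-(z-1)t^2]$. Including the empty path gives $b_2=1+zf$.

Three vertices are joined to their median by three paths, possibly empty, no two of which share their first edge. The product of the three pair correlations equals the product of the three path weights. By homogeneity, we may fix the median instead of the first vertex when summing.

Thus $b_3/b_2^3$ is the probability that, among three independent weighted paths, no two share a first edge. Each edge is chosen with probability $f/(1+zf)=h$. Inclusion–exclusion gives $1-3zh^2+2zh^3$, and Theorem 1(a) gives Eq. (10). The derivative with respect to $h$ is $-6zh(1-h)<0$. ∎

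For $z=4$ the limit rises from $0.888$ to $1$. At high temperature it is $1-12t^4+O(t^6)$, whereas the square lattice gives $1+12t^4+O(t^6)$. The sign differs because diagonal neighbors on the lattice are joined by two shortest paths.

#### 2. Potts models: continuous and discontinuous transitions

**Theorem 5.** On the square-lattice torus:

**(a)** Let $q\in\{3,4\}$ and fix $k\ge1$. Uniformly in a neighborhood of $T_c$, with probability $1-o(1/L)$ at each temperature,
$$\tilde R_3^{(k)}\asymp\frac{N}{\ell^2\pi_1(\ell)^6}.$$
In particular, $\tilde R_3^{(k)}(T_c)\asymp\pi_1(L)^{-6}$.

**(b)** For $q>4$ and $T>T_c$, $R_3/N$ converges in probability. Its limit stays bounded away from zero as $T\downarrow T_c$.

*Proof.* *(a)* Repeat the proof of Theorem 2(a) with $\varepsilon$ a small constant. Let $a<1/2$ be the exponent in (F3) of Appendix B. Equation (5) and $\delta\le1$ give
$$\frac{\delta\kappa}{b_3}\le C\ell^{4a-2},\qquad \frac{\kappa^3}{Nb_3}\asymp\frac{\ell^2}N,\qquad\frac{\kappa^2}{Nb_3}\le CL^{2a-2}.$$
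The first quantity is small near $T_c$, where $\xi$ diverges. For $\ell\le c_1L$, Theorem 1(a) gives a response of order $N\ell^4/\sigma(\ell)^3$, which is the claim.

For $\ell>c_1L$, Eqs. (4) and (5) verify the hypotheses of Theorem 1(b). Here $\kappa/N\asymp\pi_1(L)^2\to0$ and $1/\kappa\le CL^{2a-2}$.

*(b)* Take $y=s$. For $T>T_c$, $m_r$ decays exponentially [17], and the infinite-volume measure is unique. Hence $G_L(x)\le m_{|x|/3}^2$ converges to $G(x)$ under a summable bound. The cluster representation gives $0\le\operatorname{Cov}(s_i^2,s_j^2)\le G_L(i-j)$, so $\delta\to0$.

Theorem 1(a) now gives the limit (7) with $\rho=G$. Since $b_1b_3\ge b_2^2$, this limit is at least $1/\sum_xG(x)^2$. Finally, $G$ is bounded by the free connectivity at $T_c$, which decays exponentially when $q>4$ [18]. ∎

## IV. Discussion

The projected Ising minimum is a consistent estimator of $T_c$ for every fixed $k\ge1$, and its depth measures a critical exponent. This is a stronger status than Ref. [3] could assign to it. The minimum arises because the projected response is of order $N$ on both sides of the transition but of order $L^{3/4}$ at it. The full response is only of order one on the ordered side.

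The ordered-side maximum also survives the thermodynamic limit. It stays a positive distance from $T_c$, and the set of its possible limiting positions depends on neither $k$ nor $M/N$. That set is determined by the pair correlation alone.

On the disordered side the answer depends on topology. The square lattice has an equilibrium maximum, although we do not identify it with the peak seen in Wolff data. On random regular networks, no peak above $T_c$ survives in the equilibrium limit of $R_3/N$.

The results have limits. They assume independent samples and do not describe autocorrelated trajectories. We have not computed $\mathcal T_\pm$ or shown that each is a single point, so we make no claim that they coincide with the pseudo-transition temperatures of Ref. [2]. Truncation of a fixed fraction of the spectrum and the ordered phase on networks are not covered.

## V. Conclusion

For independent equilibrium samples, the third-order spectral response is controlled by the pair correlation. In the planar Ising model this yields its thermodynamic limit and a scaling law valid across the critical window. The minimum converges to $T_c$ with error $O(1/L)$, and a maximum persists on each side. The same reduction gives a closed form on random regular networks and a critical law for the continuous Potts transitions.

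## Appendix A: Proof of Theorem 1

We repeatedly use the moment inequalities
$$b_0\le b_1\le1,\qquad b_1^2\le b_2,\qquad b_1b_2\le b_3\le\kappa b_2\le\kappa^2.\tag{A1}$$

Let $Y$ have columns $y^1,\dots,y^M$, and write
$$H=Y^TY/N-b_1I=Q+\operatorname{diag}(\Delta_I),$$
where $Q$ has zero diagonal. Then $|Q_{IJ}|\le1$, $|\Delta_I|\le1$, and
$$\operatorname{tr}H^2=\sum_{I\ne J}Q_{IJ}^2+\sum_I\Delta_I^2,\qquad
\operatorname{tr}H^3=\operatorname{tr}Q^3+3\sum_{I\ne J}\Delta_IQ_{IJ}^2+\sum_I\Delta_I^3.$$

**Means.** Put $F=Q_{12}Q_{23}Q_{31}$. Independence gives
$$\mathbb EQ_{12}^2=b_2/N,\qquad \mathbb E[Q_{12}^2\mid y^1]\le\kappa/N,\qquad\mathbb EF=b_3/N^2.$$
Set $\tau_n=M^nb_n/N^{n-1}\asymp Nb_n$. The terms containing $\Delta$ have means $O(N\delta)$ for $n=2$ and $O(N\delta\kappa)$ for $n=3$. By (A1),
$$\mathbb E\operatorname{tr}H^n=\tau_n\big[1+O(1/N+\delta\kappa/b_3)\big]\qquad(n=2,3).\tag{A2}$$

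**Variances.** Terms with disjoint sample indices are independent. Within each sum all terms have the same mean, so the covariance of two terms is at most the expectation of their product.

We have $\mathbb EQ_{12}^2Q_{13}^2\le\kappa b_2/N^2$ and $\mathbb EQ_{12}^4\le b_2/N$. Each double sum therefore has variance at most
$$C\big(M^3\kappa b_2/N^2+M^2b_2/N\big)\le CN\kappa b_2.$$
Each single sum has variance at most $M$.

For $\operatorname{tr}Q^3$, we classify pairs of triangles by the number of shared indices.

- *One index* ($O(M^5)$ pairs). Here $\mathbb E[F\mid y^1]=(y^1)^T\Sigma^2y^1/N^3$ lies in $[0,\kappa^2/N^2]$. Its second moment is at most $\kappa^2b_3/N^4$.
- *Two indices* ($O(M^4)$ pairs). Here $|\mathbb E[F\mid y^1,y^2]|\le|Q_{12}|\kappa/N$. The second moment is at most $\kappa^2b_2/N^3$.
- *Three indices* ($O(M^3)$ pairs). Here $\mathbb EF^2\le\kappa b_2/N^2$.

Adding the contributions gives
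$$\operatorname{Var}\operatorname{tr}H^n\le CN\kappa^{n-1}b_n\qquad(n=2,3).\tag{A3}$$
Also, $\operatorname{tr}H$ has mean zero and variance at most $M$.

**Largest eigenvalue.** We use the matrix Chernoff bounds [19]. Let $U$ be a sum of independent positive semidefinite $D\times D$ matrices of norm at most one. Let $u_\pm$ be the largest and smallest eigenvalues of $\mathbb EU$. Then, for $B\ge u_+$,
$$\Pr(\|U\|\ge B)\le D(eu_+/B)^B,\qquad \Pr\big(\lambda_{\min}(U)\le u_-/2\big)\le De^{-u_-/8}.\tag{A4}$$

Let $\nu_1\ge\dots\ge\nu_M$ be the eigenvalues of $Y^TY/N$. Apply the first bound to $YY^T/N$ with $B=e^2\gamma\kappa+3\ln N$. It gives $\nu_1\le B$ except with probability at most $N^{-2}$.

**Centering and truncation.** For $y=s-\mu\mathbf1$, the matrix $X^TX-Y^TY$ is positive semidefinite of rank at most one. For $y=s$ it vanishes. The projection $P$ has corank one. In either case, interlacing gives
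$$\nu_{\alpha+1}\le\lambda_\alpha\le\nu_{\alpha-1}\qquad(\alpha>k),\tag{A5}$$
with $\nu_0=\nu_1$ and $\nu_{M+1}=0$.

Almost every point of $[0,B]$ lies in at most two of these intervals. For smooth $f$, it follows that
$$\Big|\sum_{\alpha>k}f(\lambda_\alpha)-\sum_\alpha f(\nu_\alpha)\Big|\le k\max_{[0,B]}|f|+2\int_0^B|f'|.$$
In particular,
$$V_n:=\sum_{\alpha>k}(\lambda_\alpha-b_1)^n=\operatorname{tr}H^n+O\big((k+1)B^n\big)\qquad(n=1,2,3).\tag{A6}$$

**Part (a).** By Chebyshev's inequality and (A1)–(A3), with the stated probability we have $\nu_1\le B$, $|\operatorname{tr}H|\le\varepsilon M$, and $\operatorname{tr}H^n=\tau_n[1+O(\eta)]$ for $n=2,3$.

By (A1), the quantities $k/M$, $(k+1)B/N$ and $(k+1)B^n/\tau_n$ are all $O(\eta)$. Equation (A6) then gives $V_n=\tau_n[1+O(\eta)]$ for $n=2,3$, and $d:=\bar\lambda-b_1=O(\eta)$. Now
$$Z_2=V_2-(M-k)d^2,\qquad Z_3=V_3-3dV_2+2(M-k)d^3.$$
Since $\tau_3\ge c\tau_2$ and $\tau_2\ge cM$, we obtain $Z_n=\tau_n[1+O(\eta)]$. Substitution in Eq. (1) gives Eq. (2).

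**Part (b).** The hypotheses imply $\kappa\ge c\sqrt N$, so $B\asymp\kappa$. Also $\mathbb E\operatorname{tr}H^2\le\tau_2+M\le C\kappa^2$, and the variance is at most $C\kappa^3$. By Chebyshev's inequality and (A6), with probability $1-O(1/\kappa)$,
$$Z_2\le V_2\le C\kappa^2,\qquad b_0/2\le\bar\lambda\le\operatorname{tr}W/M\le1.$$

Apply the second bound in (A4) to $YY^T/N$ compressed to the top $k+2$ eigenvectors of $\Sigma$. Together with (A5), it gives $\lambda_{k+1}\ge\nu_{k+2}\ge c\kappa$, except with probability $Ce^{-c\kappa}$. Hence $Z_2\asymp\kappa^2$.

Every deviation $\lambda_\alpha-\bar\lambda$ is at least $-1$, so
$$(c\kappa-1)^3-Z_2\le Z_3\le Z_2^{3/2}.$$
Thus $Z_3\asymp\kappa^3$, and Eq. (1) gives the claim. ∎

## Appendix B: Proof of Lemma 1

We omit integer parts. We use the FKG inequality, the domain Markov property and comparison of boundary conditions [12], together with three estimates from Duminil-Copin and Manolescu [10]. The first two hold for every boundary condition on $\Lambda_{3r}$, and hence also for boxes inside the torus.

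- **(F1)** For $r\le c\xi$, the annulus $\Lambda_{2r}\setminus\Lambda_r$ contains a surrounding open circuit with probability at least $c$. The same holds for a dual circuit. Moreover, $\Pr(0\leftrightarrow\partial\Lambda_{2r})\asymp\pi_1(r)$.
- **(F2)** The annulus is crossed by an open path when $T>T_c$, or by a dual path when $T<T_c$, with probability at most $Ce^{-cr/\xi}$.
- **(F3)** $\pi_1(r)\to0$, and for some $a<1/2$, $\pi_1(r)\le C(R/r)^a\pi_1(R)$ whenever $1\le r\le R$.

Estimate (F1) combines their Theorems 1.3 and 1.4 with the crossing and mixing bounds of their Sec. 2. Estimate (F2) comes from the finite-size criterion and coarse graining of their Sec. 2.4; see also Ref. [20] for $q=2$. Estimate (F3) is the standard one-arm bound of their Sec. 2. For $q=2$ it is immediate from $\pi_1(r)\asymp r^{-1/8}$.

**Short distances.** Estimate (F1) and monotonicity give $m\le m_r\le C\pi_1(\min(r,\xi))$. Placing disjoint wired boxes around $0$ and $x$ gives
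$$G_L(x)\le m_{|x|/3}^2.\tag{B1}$$
This proves Eq. (3) at distances up to any fixed multiple of $\xi$.

At larger distances it suffices to prove Eq. (3) with $\pi_1(\xi)$ in the prefactors. By (F3), the difference is absorbed by decreasing $c$ in the exponential.

**Long distances above $T_c$.** Here $m=0$. Conditioning on the edges outside $\Lambda_r$ and using (F2) gives $m_{3r}\le Ce^{-cr/\xi}m_r$. With (B1), this proves Eq. (3).

**Long distances below $T_c$.** Let $E_r(x)$ be the increasing event that $x$ is connected to an open circuit surrounding it in $x+(\Lambda_{2r}\setminus\Lambda_r)$. Given the outermost such circuit, the measure inside it is wired. Hence (F2) gives
$$\Pr E_r(x)\ge(1-Ce^{-cr/\xi})\,m_{2r}.\tag{B2}$$

In infinite volume, suppose that $\Lambda_r$ is not connected to infinity. Then a dual circuit surrounds it. For some $R=2^{j-1}r$ with $j\ge0$, this circuit meets the positive axis in $[2R,4R]$. It therefore crosses the annulus of inner radius $R$ centered at $(3R,0)$. Summing (F2) over $j$ bounds the probability by $Ce^{-cr/\xi}$.

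If $E_r(0)$ occurs and $\Lambda_r$ is connected to infinity, then so is $0$. The FKG inequality gives $m\ge(1-Ce^{-cr/\xi})m_{2r}$. This proves the first bound in Eq. (3) and, through (B1), the upper bound on $G_L-m^2$.

For the lower bound, take $r=|x|/6$ and five annuli centered at $jx/4$, $0\le j\le4$. Consecutive inner boxes overlap, and each protrudes from its neighbor's outer box. Surrounding circuits in consecutive annuli must therefore intersect.

Consequently $E_r(0)$, $E_r(x)$ and open circuits in the three middle annuli together connect $0$ to $x$. By FKG, (F2) and (B2),
$$G_L(x)\ge m^2(1-Ce^{-c|x|/\xi}).$$
This completes Eq. (3).

**Upper spectral bounds.** Subtracting $m^2$ from $G_L$ does not affect nonzero momenta. Summing Eq. (3) with (F3) gives, for $p\ne0$,
$$S_L(p)\le\sum_x|G_L(x)-m^2|\le C\sigma(\ell).$$
By Parseval's identity and $4a<2$,
$$b_2\le\sum_x[G_L(x)-m^2]^2\le C\sigma(\ell)^2/\ell^2.$$
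The bound on $b_3$ follows from $b_3\le\kappa b_2$.

**Lower spectral bounds.** Let $\mathcal C$ be the cluster of the origin. Translation invariance gives
$$S_L(p)=\mathbb E\Big[|\mathcal C|^{-1}\Big|\sum_{x\in\mathcal C}e^{ip\cdot x}\Big|^2\Big].$$
The event $\mathcal C=\{0\}$ has probability at least $c$. Hence $S_L(p)\ge c$ and $b_1\ge c$.

Take $r=c_2\min(\ell,2\pi/|p|)$ with $c_2$ small. If $r<1$, the preceding bound suffices. Otherwise $|p\cdot x|\le1$ on $\Lambda_{14r}$, so
$$S_L(p)\ge\tfrac14\,\mathbb E\big[|\mathcal C|;\ \mathcal C\subset\Lambda_{14r}\big].$$

A dual circuit in $\Lambda_{14r}\setminus\Lambda_{7r}$ has probability at least $c$ and confines $\mathcal C$. Condition on a configuration outside $\Lambda_{7r}$ that contains such a circuit. A site $x\in\Lambda_r$ belongs to $\mathcal C$ if three increasing events occur:

- $\Lambda_{2r}\setminus\Lambda_r$ contains a surrounding open circuit;
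- $0$ is connected to $\partial\Lambda_{2r}$;
- $x$ is connected to $x+\partial\Lambda_{4r}$.

By (F1) and FKG, their joint conditional probability is at least $c\pi_1(r)^2$. Summing over $x$ proves Eq. (4).

At least $cN/\ell^2$ nonzero momenta satisfy $|p|\le2\pi/\ell$. This gives the remaining lower bounds in Eq. (5). ∎

## Appendix C: Low- and high-temperature expansions

Put $v=\sum_{x\ne0}\rho(x)^2$. Let $w$ be the part of the numerator of Eq. (7) in which $0,x,x'$ are distinct. The numerator equals $1+3v+w$, so
$$\Phi-1=\frac{w-3v^2-v^3}{(1+v)^3}.$$

Suppose that $0\le\rho(x)\le(C\theta)^{|x|_1}$ for a small parameter $\theta$, where $|x|_1$ is the lattice distance. Triangles have even perimeter, and those of perimeter at least six contribute $O(\theta^6)$ in total.

Among ordered triangles of perimeter four, 24 have a long side of type $(1,1)$ and 12 have one of type $(2,0)$. Write $\rho_{ij}=\rho((i,j))$. Since $v=4\rho_{10}^2+O(\theta^4)$,
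$$\Phi-1=12\rho_{10}^2\big(2\rho_{11}+\rho_{20}-4\rho_{10}^2\big)+O(\theta^6).\tag{C1}$$

**High temperature.** Take $\theta=t=\tanh(1/T)$. Fisher's bound [16] supplies the assumed decay. Counting shortest paths in the high-temperature expansion gives
$$(\rho_{10},\rho_{11},\rho_{20})=(t,\,2t^2,\,t^2)$$
up to relative errors $O(t^2)$. Equation (C1) yields $\Phi=1+12t^4+O(t^6)$.

**Low temperature.** Take $\theta=u=e^{-4/T}$, so that a connected contour of length $n$ has weight $u^{n/2}$. The convergent cluster expansion [21, Sec. 5.7] gives
$$\ln\frac{G(x)}{m^2}=\sum_\Gamma\Psi(\Gamma)\,[1-\epsilon_0(\Gamma)]\,[1-\epsilon_x(\Gamma)].$$
Here $\Psi(\Gamma)$ is the weight of a cluster of contours. The sign $\epsilon_x(\Gamma)$ is $-1$ exactly when $\Gamma$ surrounds $x$ an odd number of times. Clusters surrounding $0$ with total length at least $n$ have total absolute weight at most $(Cu)^{n/2}$.

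A contributing cluster crosses every row and column from $0$ to $x$ at least twice. Its length is therefore at least $2|x|_1+4$. Since $1-m^2=4u^2+O(u^3)$, the assumed decay of $\rho$ follows. The shortest clusters are:

| $x$ | Shortest clusters | Total weight |
|---|---|---|
| $(1,0)$ | the domino | $u^3$ |
| $(2,0)$ | the $3\times1$ bar | $u^4$ |
| $(1,1)$ | the $2\times2$ block and two L-shapes | $3u^4$ |

For $x=(1,1)$ there is also a figure-eight contour of weight $u^4$. It cancels against the cluster of two touching unit contours, whose weight is $-u^4$.

Thus $(\rho_{10},\rho_{11},\rho_{20})=(u,\,3u^2,\,u^2)$ up to relative errors $O(u)$. Equation (C1) yields $\Phi=1+36u^4+O(u^5)$. ∎
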